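\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\Lie}{\mathrm L}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sx}{\mathsf x}
\newcommand{\su}{\mathsf u}
\newcommand{\sk}{\mathsf k}

\title{\textbf{Stable Photon Halos Outside Static Vacuum $f(R)$ Black Holes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a vacuum black hole of metric $f(R)$ gravity can carry a \emph{photon halo}: an open set of light rays that stay forever in a bounded region outside the horizon. Halos were recently proposed on the basis of postulated spherical metrics, but for $f'>0$ the field equations exclude both stable photon spheres and linearly stable light rings. We construct a Lagrangian with $f'>0$, equal to $R-c_0|R|^{6/5}+\cdots$ at small curvature, together with a smooth, static, asymptotically flat solution that has one regular horizon. The black hole rests between two horizonless solitons of the gravitational scalar. Light is sent back and forth between the hole and one soliton, and invariant curves of the return map confine it for all time. The absence of stable light rings therefore does not imply the absence of stable trapping, even for a single static black hole without matter. The proof is analytical throughout.
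\end{abstract}

\section{Introduction}
The images of M87$^*$ and Sgr A$^*$ have made bound light rays an observational subject \cite{EHT}. Unstable bound rays outline the shadow of a black hole. Stable ones store radiation and can slow the decay of waves to a logarithmic rate \cite{Keir}.

In general relativity, the bound rays outside Schwarzschild and subextremal Kerr black holes are all unstable, and no stationary axisymmetric vacuum has a stable light ring \cite{DS}. Stable bound rays do occur in the presence of matter. Examples include nonlinear electromagnetic fields \cite{Liu}, Proca hair \cite{CHR}, and pairs of charged black holes \cite{DS}. For such pairs, numerical work also shows rays confined by invariant tori when no potential barrier prevents their escape \cite{Thesis}.

Chen \cite{Chen} proposed that $f(R)$ corrections alone can produce stable photon orbits, or halos. The metrics in that work are postulated, and an identity going back to Bronnikov \cite{Bron,BC} shows that their halos are incompatible with the vacuum equations (Section 2.2). Shipley \cite{Shipley} has since excluded linearly stable light rings for a real scalar field with any potential. This covers vacuum $f(R)$ gravity with $f'>0$; see also \cite{PK}. These results leave open whether such a black hole can trap light stably in some other way.

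Here we show that it can. To our knowledge this is the first proof of stable trapping outside a static, asymptotically flat vacuum $f(R)$ black hole with $f'>0$. The solution is held in equilibrium by scalar repulsion, as are the two-hole solutions found numerically by Herdeiro and Radu \cite{HR}. We construct it by gluing with a balancing condition, a standard method of geometric analysis \cite{Kap}; static black holes with a positive cosmological constant have recently been glued in \cite{dS}. The halo uses the return of light by a compact body \cite{HW} and the stable island born in a saddle-centre bifurcation \cite{Meyer}.

Section 2 gives the field equations, the known obstructions and the main theorem. Section 3 constructs the soliton and the black hole. Section 4 proves that the halo exists and discusses its properties, and Section 5 concludes. Our signature is $(-,+,+,+)$, and we use geometric units.

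\section{$f(R)$ Black Holes and Photon Orbits}
\subsection{Field Equations and Null Geodesics}
With $F=f'(R)$, the vacuum equations for the metric $\tilde g$ are
\begin{equation}
FR_{ab}-\tfrac12 f\tilde g_{ab}+(\tilde g_{ab}\Box-\nabla_a\nabla_b)F=0 .
\label{fR}
\end{equation}
For $F>0$ put $g=F\tilde g$ and $\phi=\frac{\sqrt3}{2}\ln F$. This standard change of variables \cite{SF} identifies the equations of the Lagrangian $FR-\cU(F)$ with
\begin{equation}
\Ric(g)=2\,d\phi^2-Wg,\qquad \Box_g\phi=-\tfrac12W'(\phi),\qquad \cU=-2F^2W .
\label{ES}
\end{equation}
Suppose that $\cU$ is strictly concave. Then the equation $R=\cU'(F)$ can be inverted, and $f=RF-\cU$ is a $C^1$ function of $R$ with $f'=F$. Every solution of Eq.~\eqref{ES} then solves Eq.~\eqref{fR}. Since $\cU''=-\frac32(W''+2\sqrt3\,W'+\frac83W)$, strict concavity holds if
\begin{equation}
W''-2\sqrt3\,|W'|+\tfrac83W\ge0 ,
\label{conc}
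\end{equation}
with strict inequality for $\phi\ne0$.

The metrics $g$ and $\tilde g$ have the same light rays. We say that a static black hole has a \emph{halo} if a nonempty open set of null geodesics remains, for all time, in a compact spatial region disjoint from the horizon. A strict minimum of the spherical effective potential, which is the notion used in \cite{Chen}, would give such a set.

\subsection{Photon Orbit Conditions}
Consider $\tilde g=-A\,dt^2+dx^2/A+r(x)^2d\Omega^2$ with $A(x)>0$. Photon spheres are the critical points of $V_{\rm eff}=A/r^2$. With $N=r^4V_{\rm eff}'$, differences of the diagonal components of Eq.~\eqref{fR} give (compare \cite{Bron,BC})
\begin{equation}
(FN)'=-2F,\qquad F''=-2F\,r''/r .
\end{equation}
At a zero of $N$, the first equation yields $N'=-2$ if $F\ne0$, and its derivative yields $N'=-1$ if $F=0\ne F'$. If $F=F'=0$, the second equation gives $F\equiv0$. Thus every photon sphere is unstable unless $F\equiv0$. The five halo examples of \cite{Chen} have nonconstant $R$, and their $f'$ has only isolated zeros. They cannot be vacuum solutions with a stable photon sphere.

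In axial symmetry, no circular stationary solution of Eq.~\eqref{ES} has a linearly stable light ring \cite{Shipley}. Our main result shows that halos exist nonetheless.

\begin{theorem}\label{main}
There is a function $f\in C^1(\mathbb R)\cap C^\infty(\mathbb R\setminus\{0\})$ with $f'>0$ and
\[
f(R)=R-c_0|R|^{6/5}+O(|R|^{7/5})\quad(R\to0),\qquad c_0>0,
\]
and a solution of Eq.~\eqref{fR}, with $\tilde g$ and $F$ smooth, that has the following properties.
\begin{enumerate}
\item It is static, axisymmetric and asymptotically flat. Its exterior is $\mathbb R\times(\mathbb R^3\setminus\text{ball})$, bounded by one regular nondegenerate horizon.
\item It has a halo.
\item It has no linearly stable light ring.
\end{enumerate}
\end{theorem}

We obtain such a pair $(f,\tilde g)$ for every sufficiently large value of a separation parameter $d$.

\section{Analytical Solutions and Conditions for Halo Formation}
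\subsection{A Soliton That Returns Light}
Write $g=-e^{-2\chi}dt^2+e^{2\chi}h$, $\Phi=(\phi,\chi)$ and $P(\Phi)=W(\phi)e^{2\chi}$. The static equations are
\begin{equation}
\Ric(h)=2\,d\phi^2+2\,d\chi^2-2Ph,\qquad \Delta_h\Phi=-\tfrac12\nabla_\Phi P .
\label{3d}
\end{equation}
Take $h=d\rho^2+y(\rho)\,d\Omega^2$, and set $\mu=-y\chi'$, $\kappa=-y\phi'$ and $\lambda=W'/(2W)$. With a regular centre at $\rho=0$, Eq.~\eqref{3d} becomes
\begin{equation}
\mu'=yP,\quad \kappa'=\lambda yP,\quad y'=2\rho+4\mu,\quad
y^2P=(\rho+2\mu)^2-\mu^2-\kappa^2-y ,
\label{rad}
\end{equation}
where $\lambda P$ stands for $\frac12W'e^{2\chi}$. The last equation is a constraint preserved by the others.

Two quantities will matter. First, let $n=\Phi'$, let $\theta$ be its polar angle in the $\Phi$ plane, and let $e$ be the unit normal with $(n/|n|)'=\theta'e$. Static perturbations will be controlled by
\begin{equation}
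E=y\left(\tfrac12\nabla_\Phi^2P(e,e)+3\theta'^2\right).
\end{equation}
Second, let $\Theta(b)$ be the total angle swept out by a ray of impact parameter $b$. A straight line has $\Theta=\pi$, and a ray with $\Theta=2\pi$ returns in the direction from which it came.

\begin{lemma}\label{sol}
There is a smooth nondecreasing function $W_0$ that satisfies Eq.~\eqref{conc} and vanishes on $(-\infty,\phi_0]$ for some $\phi_0>0$, and a smooth spherical solution of Eq.~\eqref{3d} on $\mathbb R^3$ with $W=W_0$, such that:
\begin{enumerate}
\item[(a)] $P>0$ at the centre, and $\phi'<0$, $\chi'<0$ and $E<2$ for $\rho>0$;
\item[(b)] in isotropic coordinates $\chi=m/r+O(r^{-2})$, $\phi=q/r+O(r^{-2})$ and $h=dx^2+O(r^{-2})$, with corresponding derivative bounds, and $q>m>0$;
\item[(c)] $\Theta=2\pi$ and $\Theta'<0$ at some impact parameter $b_2^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let a dot denote $d/ds$, where $s=\ln\rho$. In terms of $a=\mu/\rho$, $k=\kappa/\rho$, $c=y/\rho^2$ and $j=yP$, Eq.~\eqref{rad} reads
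\begin{equation}
\dot c=2+4a-2c,\quad \dot a=j-a,\quad cj=(1+a)(1+3a)-k^2-c,\quad \dot k=\lambda j-k .
\label{aut}
\end{equation}
We use the familiar inverse method of prescribing one metric function. A profile $c(s)$ determines $a,j,k,\lambda$ in turn. Where $j,k>0$, integrate for $\phi$ and $\chi$ and define $W=je^{-2\chi}/y$ as a function of $\phi$. Differentiating the constraint gives $W'/W=2\lambda$, so this is a solution. Profiles may be translated in $s$. A constant profile $c>1$ gives a \emph{cone}:
\begin{equation}
a=j=\frac{c-1}{2},\qquad k=\lambda a,\qquad \lambda^2=\frac{c+1}{c-1}.
\label{cone}
\end{equation}
Where $W,\lambda>0$, write $\lambda_\phi=d\lambda/d\phi=-c\dot\lambda/k$. Then
\begin{gather}
W''-2\sqrt3\,W'+\tfrac83W=W\left[4\left(\lambda-\tfrac1{\sqrt3}\right)\left(\lambda-\tfrac2{\sqrt3}\right)+2\lambda_\phi\right],
\label{conc2}\\
E=\frac{j\,[2(\lambda a-k)^2+a^2\lambda_\phi]}{a^2+k^2}+\frac{3cj^2(\lambda a-k)^2}{(a^2+k^2)^2}.
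\label{E2}
\end{gather}
We assemble the profile from three pieces.

\emph{Outer layer.} Choose a smooth function $\Upsilon(p)$ that vanishes for $p\le-\frac34$, equals $e^{2p}$ for $p\ge0$, and has $e^{-p}\Upsilon'$ nondecreasing. The only requirement to be met is $\int_{-3/4}^0\Upsilon'=1$, which is possible because $2(1-e^{-3/4})>1$. Then $\Upsilon''\ge\Upsilon'\ge\Upsilon\ge0$. For $\lambda_1\ge2\sqrt3$, the potential $W=\lambda_1^{-2}\Upsilon(\lambda_1\phi)$ satisfies Eq.~\eqref{conc} and has $\lambda>1$ where $W>0$.

For $\rho\le1$ take the cone with $\lambda=\lambda_1$, $c=c_1=(\lambda_1^2+1)/(\lambda_1^2-1)$ and $\phi(1)=0$, and continue it outwards. In the variables $p=\lambda_1\phi$, $\hat\mu=\lambda_1^2\mu$ and $\hat\kappa=\lambda_1\kappa$, the equations are
\begin{gather*}
p'=-\hat\kappa/y,\qquad \chi'=-\hat\mu/(\lambda_1^2y),\qquad y'=2\rho+4\hat\mu/\lambda_1^2,\\
\hat\mu'=y\Upsilon e^{2\chi},\qquad \hat\kappa'=\tfrac12y\Upsilon'e^{2\chi}.
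\end{gather*}
They have a regular limit as $\lambda_1\to\infty$, with data $p=\chi=0$ and $\hat\mu=\hat\kappa=y=1$ at $\rho=1$. In that limit $y=\rho^2$ and $\hat\kappa\ge1$, so $p(5)\le-\frac45$. Hence, for large $\lambda_1$, $W$ vanishes for $\rho\ge5$. There $\mu$ and $\kappa$ are constant and $E=0$. On $[1,5]$ the ratio $\mu/\kappa$ is $O(\lambda_1^{-1})$ in $C^1$. So $\theta'$ and the $\phi$ component of $e$ are $O(\lambda_1^{-1})$, and $E=O(\lambda_1^{-2})$. Fix $\lambda_1$ so large that these statements hold and $E<2$.

\emph{Core.} Take $W\propto e^{2\lambda_1\phi}$ and $k=\lambda_1a$. Then Eq.~\eqref{conc} holds, $E=0$, and Eq.~\eqref{aut} is a planar system for $(a,c)$ with
\[
cj=1+4a-(\lambda_1^2-3)a^2-c,\qquad
\frac{d(cj)}{ds}=cj\left[\frac{4-2(\lambda_1^2-3)a}{c}-2\right].
\]
The region $\{c>1,\ j>0\}$ is bounded, convex and forward invariant. Its closure contains two rest points. One is the cone $c=c_1$, a sink with trace $-1$ and determinant $2/c_1$. The other is the saddle $(0,1)$, with eigenvalues $2$ and $-1$. One unstable branch of the saddle enters the region. It is analytic in $e^{2s}=\rho^2$ and describes a smooth centre with $P>0$.

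The vector field divided by $cj$ has divergence $-1/(cj)$, so there is no periodic orbit. The stable manifold of the saddle is the parabola $j=0$, on which $\dot a=-a$, so there is no homoclinic orbit. By the Poincar\'e--Bendixson theorem, $c-c_1\to0$ along the branch, together with all derivatives.

\emph{Middle layer.} Follow the core to large $s$ and cut off $c-c_1$ over a unit interval. Translate $s$ so that this interval ends at $0$. Continue with $c=C(\epsilon s)$ for $0\le s\le1/\epsilon$, and then attach the outer layer. Here $C:[0,1]\to[c_1,5]$ is smooth, equals $c_1$ near both ends, and has $C=4$ and $C'<0$ at some point.

If the cutoff is late enough and $\epsilon$ is small, then throughout this layer $(a,j,k,\lambda)$ is as close as we please to the values \eqref{cone}, and $\lambda_\phi$ is as small as we please. Cones with $c\le5$ have $\lambda^2\ge\frac32>\frac43$. Equations \eqref{conc2} and \eqref{E2} therefore give Eq.~\eqref{conc} and $E<2$.

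Normalize $\phi$ and $\chi$ to vanish at infinity. Let $W_0$ be the resulting potential, continued exponentially above the central value of $\phi$. At large $\rho$ we have constants $\mu=m$, $\kappa=q$ and $y=(\rho+2m)^2-m^2-q^2$. Substituting $\rho+2m=r+(m^2+q^2)/(4r)$ gives the expansions in (b). Also $q>m$, since $\kappa'=\lambda\mu'$ with $\lambda>1$. This proves (a) and (b).

\emph{Deflection.} A ray that turns at $\rho$ has impact parameter $B=e^{2\chi}\sqrt y$, and Eq.~\eqref{rad} gives $d\ln B/ds=1/c>0$. In the usual integral $\Theta=2\int y^{-1/2}(B^2/b^2-1)^{-1/2}d\rho$, substitute $l=\ln(B/b)$. For the ray turning at $s_0$ this gives
\begin{equation}
\Theta=2\int_0^\infty\frac{\sqrt{c(s(l))}}{\sqrt{e^{2l}-1}}\,dl,\qquad \frac{ds}{dl}=c(s),\quad s(0)=s_0 .
\label{Theta}
\end{equation}
Note that $\partial s/\partial s_0=c(s)/c(s_0)$, and that $c$ and $\dot c$ are bounded uniformly in $\epsilon$. Let $\epsilon s_0$ range over a compact subset of $(0,1)$. The outer layer then contributes only for $l\gtrsim1/\epsilon$, by an exponentially small amount. By dominated convergence, $\Theta\to\pi\sqrt{C(\epsilon s_0)}$ in $C^1$ as a function of $\epsilon s_0$. This gives (c) for small $\epsilon$.
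\end{proof}

Equation~\eqref{Theta} also holds outside the photon sphere of a Schwarzschild black hole of mass $M$. There $\rho+3M$ is the area radius, and $c=(\rho+M)(\rho+3M)/\rho^2$ decreases strictly from $\infty$ to $1$. So the hole too has an impact parameter $b_1^*$ with $\Theta=2\pi$ and $\Theta'<0$.

\subsection{Static Perturbations}
Replace $-dt^2$ by $d\tau^2$, where $\tau$ has period $8\pi M$. Schwarzschild becomes a smooth metric on $\mathbb R^2\times S^2$. All tensors below are invariant under translations and reflection of $\tau$, and under the group $O(2)$ fixing the $z$ axis. Integrals are taken per unit $\tau$.

For $u=(g,\phi)$, a variation $w=(\gamma,\psi)$, and $\bar\gamma=\gamma-\frac12(\operatorname{tr}\gamma)g$, define
\begin{gather*}
\cE(u)=\left(-2(\Ric-2\,d\phi^2+Wg),\ \Delta\phi+\tfrac12W'\right),\\
\cB_uw=\dv\bar\gamma-4\psi\,d\phi,\qquad \langle w_1,w_2\rangle=\bar\gamma_1\cdot\gamma_2+8\psi_1\psi_2 .
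\end{gather*}
Let $\Lie$ denote the Lie derivative. For every $u$, every potential and every vector field $X$,
\begin{gather}
\cB_u\cE(u)=0,\qquad \langle w,\Lie_Xu\rangle=2\dv(\bar\gamma X)-2X\cdot\cB_uw,
\label{bianchi}\\
\cD_uX:=\cB_u\Lie_Xu=\Delta X+\Ric(X)-4(X\phi)\,d\phi .
\end{gather}
The operator $\cL_uw=\cE'(u)w+\Lie_{\cB_uw}u$ has principal part $\Delta$. This is DeTurck's gauge fixing \cite{DeTurck}.

Fix $\delta=\frac34$. Let $\sigma\ge1$ be comparable to one plus the distance to the nearest body. Let $C^k_\delta$ be the weighted H\"older space $C^{k,1/2}$ of tensors with $|\nabla^iw|\lesssim\sigma^{-\delta-i}$. For $\tau$-independent tensors the asymptotic end is that of $\mathbb R^3$. We use the standard fact \cite{Bartnik} that, for $0<\delta<1$, an operator $\Delta+O(\sigma^{-2})\nabla+O(\sigma^{-3})$ is Fredholm of index zero from $C^2_\delta$ to $C^0_{\delta+2}$.

On Schwarzschild and on the soliton, $\cD=\Delta-W-2\,d\phi\otimes d\phi$ with $W\ge0$. If $\cD X=0$, then $|X|^2$ is subharmonic. So $\cD$ is injective on $C^2_\delta$, and hence invertible. On the soliton there is therefore a unique solution $X=\partial_z+O(r^{-\delta})$ of $\cD X=0$. Put $K=\Lie_Xu$, which is nonzero because $q\ne0$. Fix a smooth, compactly supported $Z$ with $\int\langle Z,K\rangle=1$. Let $S=\partial_\beta\cE$ at $\beta=0$ for the shifted potential $W_0(\phi-\beta)$.

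\begin{lemma}\label{lin}
Let $w=(\gamma,\psi)\in C^2_\delta$ and $\beta,\Lambda\in\mathbb R$.
\begin{enumerate}
\item[(a)] On the soliton, if $\cL w+\beta S=\Lambda Z$, $\psi(0)=\beta$ and $\int\langle Z,w\rangle=0$, then $w$, $\beta$ and $\Lambda$ vanish.
\item[(b)] On Schwarzschild, if $\cL w=0$ and $\gamma$ is invariant under $z\to-z$, then $w=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Linearizing Eq.~\eqref{bianchi} gives $\cB(\cE'w+\beta S)=0$, and $\cB K=0$ by construction. Hence $\langle\cL w+\beta S,K\rangle$ is the divergence of a field of size $O(r^{-2-\delta})$, and integration gives $\Lambda=0$. Applying $\cB$ now gives $\cD\cB w=0$, so $\cB w=0$. Thus $(\gamma,\psi-\beta)$ solves the linearization of Eq.~\eqref{3d}.

Expand it in harmonics $Y=Y_{\ell0}$; the $O(2)$ symmetry excludes odd parity. We claim that each component equals $\Lie_\Xi u$ for a smooth vector field $\Xi=O(r^{1-\delta})$.

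For $\ell\ge2$, use the Regge--Wheeler gauge \cite{RW}, which removes the mixed and the trace-free angular parts of the variation of $h$. The gauge vector is $O(r^{1-\delta})$. It is smooth at the centre, being a combination of $\nabla(r^\ell Y)$ and $r^{\ell+1}Y\partial_r$ with coefficients smooth in $r^2$. The trace-free angular part of Eq.~\eqref{3d} then forces the variation of $h_{\rho\rho}$ to vanish. So the variations of $h$ and $\Phi$ are
\begin{equation}
2\zeta(\rho)\,Y\,y\,d\Omega^2\qquad\text{and}\qquad v(\rho)\,Y .
\label{gauge}
\end{equation}
For $\ell=1$ we reach the same form by integrating the gauge equations for the $\rho\rho$ and mixed components outwards from the centre. The radial part of the gauge vector is $O(r^{1-\delta})$ and contains a free constant, which translates the centre. In both cases $v=O(\rho)$ at the centre and $v=O(\rho^{-\delta})$ at infinity.

The mixed Ricci equation gives $\zeta'=-2n\cdot v$. Substituting this into the equation for $\Phi$ gives
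\begin{equation}
\mathcal Hv+\frac{\ell(\ell+1)-2}{y}\,v=0,\qquad
\mathcal Hv=-\frac{(yv')'}{y}+\frac{2v}{y}-\tfrac12(\nabla^2_\Phi P)v+4(n\cdot v)n .
\label{H}
\end{equation}
Equation~\eqref{rad} implies $(y'/2y)'=-2|n|^2-1/y$. Differentiating the background equation for $\Phi$ therefore shows that $\mathcal Hn=0$. Split $v=v_1n+v_2e$, as is done for two-field cosmological perturbations \cite{Gordon}. Integration by parts gives
\begin{equation}
\int_0^\infty y\,v\cdot\mathcal Hv\,d\rho=\int_0^\infty\left[y\,(|n|v_1'-2\theta'v_2)^2+yv_2'^2+(2-E)v_2^2\right]d\rho .
\end{equation}
The boundary terms vanish at the centre and are $O(\rho^{1-2\delta})$ at infinity.

Since $E<2$, we obtain $v=0$ for $\ell\ge2$, and then $\zeta=0$ by decay. For $\ell=1$, $v$ is a constant multiple of $n$, which the free gauge constant removes. Then $\zeta$ is constant, and it vanishes by regularity at the centre. The angular part of $\gamma=\Lie_\Xi g$ shows that the angular part of $\Xi$ is also $O(r^{1-\delta})$.

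For $\ell=0$, remove the variation of $h_{\rho\rho}$ by integrating from the centre. A regular solution of the radial equations is determined by the central value of $v$. Its $\phi$ component is $\psi(0)-\beta=0$. Its $\chi$ component generates a constant rescaling of $\tau$, which decay excludes. This proves the claim. Moreover $\psi-\beta=\Xi\phi$ in this sector, and letting $r\to\infty$ gives $\beta=0$.

Each $\Xi$ satisfies $\cD\Xi=0$, so its flat Laplacian is $O(r^{-2-\delta})$. Hence $\Xi$ is a constant vector plus $O(r^{-\delta})$. The constant can be nonzero only for $\ell=1$. By injectivity of $\cD$, $w$ is a multiple of $K$, and $\int\langle Z,w\rangle=0$ gives $w=0$.

(b) Here $\psi$ is harmonic and decays, so $\psi=0$. As before $\cB w=0$, and only even $\ell$ occur. For $\ell\ge2$ the Regge--Wheeler gauge vector is smooth on $\mathbb R^2\times S^2$, so the variation $v$ of $\chi$ is bounded at the horizon. Equation~\eqref{H} becomes
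\[
(yv')'=\left(\ell(\ell+1)+4M^2/y\right)v .
\]
Its exponents at the horizon are $\pm1$, so $v$ vanishes there. The maximum principle gives $v=0$, and then $\zeta=0$.

For $\ell=0$, the linearized Birkhoff theorem leaves, up to gauge, a rescaling of $\tau$ and a change of $M$. Decay excludes the first. Smoothness at fixed period fixes the surface gravity and excludes the second. The gauge vectors vanish as in (a).
\end{proof}

\subsection{A Black Hole Between Two Solitons}
Let $\iota$ be the involution $(z,\phi)\to(-z,-\phi)$, and impose invariance under it from now on. In isotropic coordinates, let $u_0$ be Schwarzschild centred at the origin, let $u_+$ be the soliton centred at $x_+=(0,0,d)$, and let $u_-=\iota u_+$, centred at $x_-=-x_+$. Let $M$ range over a compact interval of positive numbers containing
\begin{equation}
M_0=\frac{q^2-m^2}{4m}
\end{equation}
in its interior. With $u_\infty$ the flat solution, put
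\[
\hat u=u_0+\varsigma\,(u_++u_--2u_\infty),
\]
where the fixed radial cutoff $\varsigma$ vanishes near the horizon and equals $1$ outside a ball. Take the even potential
\begin{equation}
W(\phi)=W_0(\phi-\beta)+W_0(-\phi-\beta)+d^{-1}\sinh^6\phi,\qquad |\beta|<\phi_0/2 .
\label{W}
\end{equation}
Place $Z$ at $x_+$ and its image under $\iota$ at $x_-$. With $u=\hat u+w$ and $\xi=\cB_{\hat u}w$, we first solve
\begin{equation}
\cE(u)+\Lie_\xi u=\Lambda Z,\qquad \psi(x_+)=\beta,\qquad \int\langle Z,w\rangle=0
\label{mod}
\end{equation}
for $(w,\beta,\Lambda)$, the last pairing being taken with $\hat u$.

\begin{lemma}\label{glue}
For large $d$, Eq.~\eqref{mod} has a smooth solution, continuous in $M$, with
\[
\|w\|_{C^k_\delta}+|\beta|+|\Lambda|\le C_k/d\quad\text{for every }k,\qquad \|\xi\|_{C^2_\delta}\le C|\Lambda| .
\]
The constants do not depend on $d$ or $M$.
\end{lemma}

\begin{proof}
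At $w=0$ and $\beta=\Lambda=0$, the error comes from cross terms between the bodies, from the cutoff, and from the last term of Eq.~\eqref{W}. It is $O(d^{-1}\sigma^{-3})$, with corresponding derivative bounds.

The linearization of Eq.~\eqref{mod} has index zero. We claim that its inverse exists and is bounded uniformly for large $d$. Otherwise there is a sequence with $d\to\infty$, $M$ convergent and $\|w\|_{C^2_\delta}+|\beta|+|\Lambda|=1$, whose images tend to zero. A subsequence converges in $C^2_{\rm loc}$ around each body. By Lemma~\ref{lin} these limits vanish, and $\beta,\Lambda\to0$.

Scaled Schauder estimates then give points $x_d$ at which $\sigma^\delta|w|$ is bounded below, and necessarily $\sigma(x_d)\to\infty$. Divide lengths by $\sigma(x_d)$ and multiply the components of $w$ by $\sigma(x_d)^\delta$. A subsequence converges to a nonzero tensor with harmonic components on $\mathbb R^3$ minus at most three points. It is bounded by a constant times the distance to those points raised to the power $-\delta$. Since $0<\delta<1$, the singularities are removable and the tensor decays. It must vanish, which is a contradiction.

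The nonlinear terms in Eq.~\eqref{mod} obey a uniform quadratic Lipschitz estimate in $C^0_{\delta+2}$. Indeed, the derivative terms carry the weight $\sigma^{-2-2\delta}$. The terms from $W_0$ are supported in fixed neighbourhoods of $x_\pm$. Those from $\sinh^6\phi$ carry at worst the weight $\sigma^{-5\delta}\le\sigma^{-2-\delta}$. The contraction principle gives the solution and its continuity in $M$, after identifying the manifolds for different $M$ by rescaling $\tau$ and a neighbourhood of the horizon. Elliptic regularity gives the higher estimates.

Applying $\cB_u$ to Eq.~\eqref{mod} gives $\cD_u\xi=\Lambda\,\cB_uZ$. Since $\cD$ is injective on each body, the same compactness argument bounds $\cD_u^{-1}$ uniformly. This gives the estimate on $\xi$.
\end{proof}

\subsection{The Balance Condition}
It remains to choose $M$ so that $\Lambda=0$. Let $\Omega$ be the ball $|x-x_+|\le d/2$, with outward normal $\mathbf n$, and let $X$ be the vector field on the soliton from Section 3.2. On $\Omega$ we have $\partial^i(u-u_+)=O(d^{-1}\sigma^{-i})$, so $\cD_uX=O(d^{-1}\sigma^{-2})$. By Eq.~\eqref{bianchi} and Lemma~\ref{glue},
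\[
\int_\Omega\langle\Lie_\xi u,\Lie_Xu\rangle=2\oint\overline{\Lie_Xg}\,(\xi,\mathbf n)-2\int_\Omega\xi\cdot\cD_uX
=|\Lambda|\,O(d^{1-2\delta}+d^{-\delta}).
\]
Pair Eq.~\eqref{mod} with $\Lie_Xu$ and use Eq.~\eqref{bianchi} again. This gives
\begin{equation}
\Lambda\,(1+o(1))=-4\oint_{\partial\Omega}(G-T)(X,\mathbf n),
\label{flux}
\end{equation}
where $G$ is the Einstein tensor of $g$ and $T=2\,d\phi^2-|d\phi|^2g+Wg$.

Introduce the Newtonian fields
\[
U=-\frac{M}{|x|}-\frac{m}{|x-x_+|}-\frac{m}{|x-x_-|},\qquad
\phi_N=\frac{q}{|x-x_+|}-\frac{q}{|x-x_-|}.
\]
Near $\partial\Omega$ we have $g=e^{2U}d\tau^2+e^{-2U}dx^2+\gamma_1$. Here $\gamma_1$ and $\phi-\phi_N$ are $O(d^{-1-\delta})$, and each derivative gains a factor $1/d$. With $\Pi_{ij}[U]=\partial_iU\partial_jU-\frac12\delta_{ij}|\nabla U|^2$, it follows that
\[
(G-T)_{ij}=G^{\rm lin}_{ij}(\gamma_1)-2\Pi_{ij}[U]-2\Pi_{ij}[\phi_N]+O(d^{-4-\delta}),
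\]
where $G^{\rm lin}$ is the linearization about flat space.

The right side is $O(d^{-3-\delta})$. Replacing $X$ by $\partial_z$ in Eq.~\eqref{flux}, and the normal and measure by their flat values, therefore costs $O(d^{-1-2\delta})=o(d^{-2})$. The term $G^{\rm lin}$ has zero flux: extend $\gamma_1$ smoothly inside the sphere and use the linearized Bianchi identity. The other two fluxes follow from $\partial_j\Pi_{zj}[U]=\partial_zU\,\Delta U$. Their sum is
\[
4\pi\left(\frac{mM}{d^2}+\frac{m^2}{4d^2}-\frac{q^2}{4d^2}\right).
\]
Thus, uniformly in $M$,
\begin{equation}
d^2\Lambda\longrightarrow8\pi\,(4mM+m^2-q^2)=32\pi m\,(M-M_0).
\end{equation}
By continuity, for every large $d$ there is a mass $M_d$ with $\Lambda=0$, and $M_d\to M_0$. Lemma~\ref{glue} then gives $\xi=0$, so $\cE(u)=0$.

Restoring $-dt^2$ gives a static solution of Eq.~\eqref{ES}. Smoothness on $\mathbb R^2\times S^2$ means that it extends smoothly through a horizon of surface gravity $1/(4M_d)$. At fixed $d$, Eq.~\eqref{mod} shows that the flat Laplacian of $w$ is $O(r^{-7/2})$. Hence the fields approach their flat values as $O(1/r)$.

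Finally, each term of Eq.~\eqref{W} satisfies Eq.~\eqref{conc}. The last does so strictly for $\phi\ne0$, because $30\coth^2\phi>12\sqrt3\,|\coth\phi|$. So $\cU$ is strictly concave, and $\cU''<0$ for $F\ne1$. The bound $\cU\le-2d^{-1}F^2\sinh^6\phi$ shows that $\cU'$ maps $(0,\infty)$ onto $\mathbb R$, so $f$ is defined for all $R$. Near $F=1$, $\cU$ is a negative multiple of $(F-1)^6$ up to $O(|F-1|^7)$, which gives the stated expansion of $f$. This proves part 1 of Theorem~\ref{main}. The solution is static and $O(2)$ invariant, hence circular, so part 3 follows from \cite{Shipley}.

\section{Results and Discussion}
\subsection{Stability of Photon Orbits}
We now prove part 2. Call the black hole body 1 and the soliton at $x_+$ body 2. Let $\Theta_1,\Theta_2$ be their deflection functions in isolation, with $M=M_0$, and put $D=d/2$. Light rays are the geodesics of the optical metric $e^{4\chi}h$. We follow rays that shuttle between the two bodies near the axis. Below, convergence means convergence with all derivatives on the relevant bounded sets as $d\to\infty$.

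\paragraph{Flight between the bodies.}
Fix one body, and now let $z$ be the axial distance from it towards the other. Let $\mathbf x,\mathbf p\in\mathbb R^2$ be the transverse position and momentum of a ray of unit energy, oriented away from that body. For bounded $\mathbf x$ and $z_0\le z\le D$, Lemma~\ref{glue} shows that the optical metric differs from the flat one by $O(z^{-1})$, with $i$th derivatives $O(z^{-1-i})$.

Use $z$ as time. The Hamiltonian $-p_z$ is even in $(\mathbf x,\mathbf p)$ by axial symmetry. With $\mathbf Q=z\mathbf p$ it is therefore $|\mathbf Q|^2/(2z^2)+O(z^{-3})$, up to a function of $z$ alone. For $\mathbf Y=\mathbf x-\mathbf Q$, Hamilton's equations become
\begin{equation}
z\frac{d\mathbf Y}{dz}=O(z^{-1}),\qquad z\frac{d\mathbf Q}{dz}=\mathbf Q+O(z^{-1}).
\end{equation}
All $(\mathbf Y,\mathbf Q)$ derivatives of the error terms obey the same bound. Integrating from the midplane down to a large fixed $z_0$ gives
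\[
\mathbf Y(z)=\mathbf Y(D)+O(z^{-1}),\qquad \mathbf Q(z)=(z/D)\,\mathbf Q(D)+O(z^{-1}).
\]
Gr\"onwall's inequality bounds all derivatives with respect to the midplane data, uniformly in $d$. Any subsequential limit is a ray of the isolated body asymptotic to the line $\mathbf x=\mathbf Y(D)$. Such a ray is unique, being fixed by its asymptotic direction and its angular momentum. So the data at $z_0$ converge to those of this ray, which do not depend on $\mathbf Q(D)$.

Modulo $O(2)$, describe the midplane data by
\[
b=|\mathbf Y|,\qquad \eta=\mathbf Q\cdot\mathbf Y/b,\qquad L=|\mathbf Y\wedge\mathbf Q| .
\]
The quantity $L$ is $D$ times the axial angular momentum, so it is conserved. Let $\Psi(b,\eta,L)$ be the pair $(|\mathbf x|,\mathbf p\cdot\mathbf x/|\mathbf x|)$ at $z_0$, and let $\omega$ be the canonical area form of this pair. The flow is symplectic, so at fixed $L$
\begin{equation}
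\Psi^*\omega=D^{-1}\,db\wedge d\eta .
\label{area}
\end{equation}

\paragraph{Passage around a body.}
Let $(b,\eta)$ describe an incoming ray, with its orientation reversed, and let $(\tilde b,\tilde\eta)$ describe the same ray after it has gone around body $i$. Then
\begin{equation}
\Sigma\,\Psi(b,\eta,L)=\Psi(\tilde b,\tilde\eta,L),
\label{pass}
\end{equation}
where $\Sigma$ is given by the flow through a fixed compact region outside the horizon. It converges to the corresponding map for meridional rays of the isolated body.

Label an outgoing meridional ray of that body by its impact parameter $b$ and its asymptotic angle $\alpha$ away from the axis. In these coordinates $\omega=db\wedge d\alpha$. The limit of $\Psi$ is $(b,0)$, and the limit of $\Sigma$ sends $(b,0)$ to $(b,2\pi-\Theta_i(b))$. Since $\Theta_i'(b_i^*)\ne0$, the implicit function theorem solves Eq.~\eqref{pass} in the form
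\begin{equation}
b=A_i(\eta,\tilde\eta,L),\qquad \tilde b=A_i(\tilde\eta,\eta,L),\qquad A_i\longrightarrow b_i^* .
\label{A}
\end{equation}
The same function appears twice because of time reversal symmetry.

Differentiate Eq.~\eqref{pass} with respect to $\tilde\eta$ and apply $\omega(\partial_b\Psi,\cdot)$. By Eq.~\eqref{area}, $\omega(\partial_b\Psi,\Sigma_*\partial_b\Psi)\,\partial_2A_i=1/D$, where $\partial_2$ acts on the second argument. Hence
\begin{equation}
D\,\partial_2A_i\longrightarrow\frac1{|\Theta_i'(b_i^*)|}.
\label{A2}
\end{equation}

\paragraph{The return map.}
One flight has midplane data $(\mathbf Y_i,\mathbf Q_i)$ relative to each body. By definition they satisfy $2\mathbf Q_1=\mathbf Y_2-\mathbf Y_1=-2\mathbf Q_2$. If $\vartheta$ is the angle between $\mathbf Y_1$ and $\mathbf Y_2$, then exactly
\begin{equation}
2\eta_1=b_2\cos\vartheta-b_1,\qquad 2\eta_2=b_1\cos\vartheta-b_2,\qquad 2L=b_1b_2\sin\vartheta .
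\label{flight}
\end{equation}
Near $(b_1,b_2,\vartheta)=(b_1^*,b_2^*,\pi/2)$, use as coordinates $\vartheta$ and $\zeta_i=b_i-A_i(\eta_i,\eta_i,L)$. In these coordinates $L$ converges to $\frac12(b_1^*+\zeta_1)(b_2^*+\zeta_2)\sin\vartheta$. On the curve $\zeta_1=\zeta_2=0$, it therefore has a nondegenerate maximum $L_*$ at some $\vartheta_*\to\pi/2$. Rescale about this point:
\[
\vartheta=\vartheta_*-\frac{\sx}{D},\qquad \zeta_i=\frac{b_i^*\su_i}{2D^2},\qquad L=L_*-\frac{b_1^*b_2^*}{4D^2}\,\nu .
\]
Taylor's formula gives
\begin{equation}
\su_1+\su_2=\sx^2-\nu+o(1).
\label{level}
\end{equation}

By Eq.~\eqref{A}, a passage around body $i$ satisfies
\[
\zeta_i=A_i(\eta_i,\tilde\eta_i,L)-A_i(\eta_i,\eta_i,L),
\]
and the same relation with the two flights exchanged. Equation~\eqref{flight} gives $D(\tilde\eta_1-\eta_1)=\frac12b_2^*(\tilde\sx-\sx)+o(1)$, and likewise with $1$ and $2$ exchanged. Together with Eq.~\eqref{A2} and the implicit function theorem, these relations give
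\[
\tilde\sx=\sx+\sk_i\su_i+o(1),\qquad \tilde\su_i=-\su_i+o(1),\qquad
\sk_i=\frac{b_i^*\,|\Theta_i'(b_i^*)|}{b_{3-i}^*}>0 .
\]
The remaining variable is fixed by Eq.~\eqref{level}. Let $\su$ denote the $\su_i$ of the body that the ray is approaching. At fixed $\nu$, the map for one round trip converges to $H_2\circ H_1$, where
\begin{equation}
H_i(\sx,\su)=\left(\sx+\sk_i\su,\ \su+(\sx+\sk_i\su)^2-\nu\right).
\end{equation}

\paragraph{Invariant curves.}
For small $\nu>0$ put $\sx=\nu^{1/2}\mathsf X$ and $\su=\nu^{3/4}\mathsf U$. Up to $O(\nu^{1/2})$ in every $C^k$ norm, $H_2\circ H_1$ is the flow for time $\nu^{1/4}$ of the Hamiltonian
\[
\tfrac12(\sk_1+\sk_2)\mathsf U^2+2\mathsf X-\tfrac23\mathsf X^3 .
\]
This flow has a centre at $(-1,0)$, surrounded by closed orbits that fill a homoclinic loop. Their period diverges at the loop. So on some annulus of closed orbits, with action-angle coordinates $(I,\varphi)$, the frequency $\varpi(I)>0$ has $\varpi'\ne0$.

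We use Moser's small twist theorem \cite{Moser}. For such a $\varpi$ it provides $k$ and $\epsilon_0>0$, independent of $\epsilon\in(0,1]$, with the following property. Consider a map
\[
(I,\varphi)\mapsto\left(I+\epsilon g_1,\ \varphi+\epsilon\varpi(I)+\epsilon g_2\right),\qquad \|g_1\|_{C^k}+\|g_2\|_{C^k}<\epsilon_0,
\]
for which every simple closed curve encircling the annulus meets its image. Then the map has an invariant curve encircling the annulus.

The exact return map is defined on a disc containing the loop, and it preserves the area form $db_1\wedge d\eta_1$. It therefore has the intersection property. Take $\epsilon=\nu^{1/4}$. First choose $\nu_0$ small and then $d$ large. The smallness condition then holds for every $\nu\in(\nu_0,2\nu_0)$.

For each such $\nu$, the invariant curve bounds an invariant disc. All these discs contain one fixed neighbourhood of the centre. We thus have an open set of values of $(\mathsf X,\mathsf U,\nu)$ whose forward and backward iterates never leave the domain of the return map. These three variables, together with rotation about the axis and time translation, are local coordinates on the space of null geodesics. Every round trip stays in one compact spatial region disjoint from the horizon. This open set is a halo, and Theorem~\ref{main} is proved. \qed

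\subsection{Physical Implications}
The proof determines the shape of the halo. It is a long, thin bundle of rays that wraps around the black hole at one end and around a soliton at the other. A mirror image lies on the opposite side of the hole. The rays have axial angular momentum per unit energy $(1+o(1))\,b_1^*b_2^*/d$. They pass the hole with impact parameter close to $b_1^*>3\sqrt3\,M_0$, so they stay outside the position of the Schwarzschild photon sphere.

The construction works because two ranges overlap. By Eq.~\eqref{Theta}, a cone bends light by more than $\pi$ when $c>4$. By Eqs.~\eqref{cone} and \eqref{conc2}, it satisfies Eq.~\eqref{conc} strictly when $c<7$. A soliton can therefore return light while both it and its oppositely charged partner belong to one single-valued $f$.

Halo rays never reach a distant observer, so they would not appear directly as a ring in an image. Their importance is that a test based only on light rings would wrongly classify this spacetime as free of stable trapping.

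The theorem is an existence result with clear limits. The function $f$ is constructed along with the solution and depends on $d$. It is not $C^2$ at $R=0$, and $f''<0$ elsewhere, so it does not meet the usual Dolgov--Kawasaki condition for a viable cosmological model \cite{DK,SF}. We prove stability of the light rays on the fixed background, and make no claim that the background is dynamically stable.

\section{Conclusion}
We have shown that photon halos exist outside static, asymptotically flat black holes that solve the vacuum $f(R)$ equations with $f'>0$. They cannot take the spherical form proposed in \cite{Chen}, and they cannot be linearly stable light rings. In our solutions a black hole and a soliton form a cavity, and invariant tori keep an open set of rays inside it forever. It remains to be seen whether the same mechanism can operate around rotating black holes, or on a background that is itself stable.

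\end{document}
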